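\documentclass[aps,pra,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pt}{\partial_\tau}

\begin{document}
\title{Holographic Dark Energy and Horizon Entanglement in an Inhomogeneous Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement energy of the cosmic future event horizon gives holographic dark energy with the parameter $d=\sqrt{\alpha/\pi}$, where $\alpha$ is the coefficient of the area law. This identification, and the argument that it respects causality, were obtained for an exactly homogeneous universe. In this paper, we extend both to spacetimes without symmetry. We give local, generally covariant equations that reduce to the original holographic law in a flat Friedmann universe. We prove that they are well posed and causal for arbitrary smooth data, also at and beyond the phantom divide, and that for every $d>0$ the expanding flat solutions with dust and radiation are nonlinearly stable. In each perturbed universe, an event horizon forms and the locally evolved cut-off equals the horizon integral exactly. The dark energy density agrees with the entanglement energy density that the area law assigns to the actual horizon, up to a small and decaying error. The results on causality, stability and the horizon are also proved for a new covariant action for the Li--Miao model, including the phantom range in which Lin's covariant action has a gradient instability.
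\end{abstract}

\maketitle

\section{Introduction}

The cause of the accelerating expansion of the Universe~\cite{Riess,Perlmutter} is still unknown. Holographic dark energy relates its small density to the large size of the Universe. Starting from the energy bound of Cohen {\it et al.}~\cite{CKN}, Li~\cite{Li} proposed
\beq\label{HDE}
3M_P^2H^2=\frac{3d^2M_P^2}{R_h^2}+\rho_M,\qquad R_h=a\int_t^\infty\frac{\dd t'}{a(t')},
\eeq
where $R_h$ is the radius of the future event horizon of a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe and $\rho_M$ is the matter density. (See Ref.~\cite{Review} for a recent review.) Lee, Kim and Lee~\cite{LLK,LKL} identified this dark energy with the entanglement energy of the vacuum across the horizon. From the area law $S_{ent}=\alpha R_h^2/l_P^2$, they obtained $d=\sqrt{\alpha/\pi}$ and estimated $d\simeq0.67$ for the standard model.

Equation~\eqref{HDE} appears to let the future act on the present, and to presuppose the acceleration it should explain. These are the causality problem and the circular logic problem. Kim {\it et al.}~\cite{KLL} answered them by rewriting Eq.~\eqref{HDE} as an ordinary differential equation. Li and Miao~\cite{LiMiao} gave a minisuperspace action for a modified model with an additional radiation-like term, and showed that its cut-off becomes the event horizon automatically. As Ref.~\cite{LKL} points out, the first answer depends on exact homogeneity, and the second is not generally covariant.

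Removing the symmetry has proved difficult. Treated as a barotropic fluid, holographic dark energy has a negative squared sound speed~\cite{Myung}. Li {\it et al.}~\cite{LLW} studied linear spherical perturbations, but with equations that integrate over the future. The closest earlier work is that of Lin~\cite{Lin}, who found a covariant, ghost-free action for the Li--Miao model. Its squared sound speed is proportional to $1+w$, so the theory breaks down in the phantom regime $w<-1$. Ganz and Lin~\cite{GanzLin} removed the unstable mode by additional constraints on each time slice and analyzed the result at linear order. A recent construction that crosses $w=-1$~\cite{DeFelice} uses the Hubble rate and has no horizon variable. To our knowledge, no causal nonlinear formulation of Eq.~\eqref{HDE} has been given, and the cut-off has not been shown to be the event horizon in an inhomogeneous solution of either model. The phantom regime cannot be set aside here: for $d\simeq0.67$, it begins when the dark energy fraction is $\Omega_\Lambda=d^2\simeq0.45$, which lies in our past.

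In this paper, we construct covariant equations for the original model \eqref{HDE} and a covariant action for the Li--Miao model. For both, and for every $d>0$, we prove the following without any symmetry assumption.
\begin{itemize}
\item {\it Causality:} The initial value problem is well posed, and no signal is faster than light (Theorem~1).
\item {\it No circular logic:} All data close to an expanding flat FLRW universe evolve into an accelerating universe in which the cut-off equals the horizon integral at every point (Theorem~2).
\item {\it The horizon:} The actual event horizon has the area and volume given by the cut-off, up to a small, decaying error. In the original model, the dark energy is the entanglement energy of that horizon to the same accuracy (Theorem~3).
\end{itemize}
Theorem~2 is a counterpart of the stability theorems known for a cosmological constant or a scalar field~\cite{Friedrich86,Ringstrom,RS,HS}.

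Section II introduces the equations. Section III treats causality, and Section IV treats stability. In Section V, we determine the event horizon and its entanglement energy. Section VI gives the conclusions. We set $c=\hbar=k_B=M_P=1$, so that $l_P^2=1/8\pi$, and use the signature $(-,+,+,+)$.

\section{Holographic dark energy in covariant form}

\subsection{The cut-off field}

Let $\eta<0$ be a scalar field that has a timelike gradient and increases toward the future. We define
\beq\label{defs}
a=(-\nabla\eta\cdot\nabla\eta)^{-1/2},\qquad u_\mu=-a\,\partial_\mu\eta,\qquad L=-a\eta,\qquad \theta=\nabla_\mu u^\mu,\qquad h=\frac{L\theta}{3},
\eeq
and impose the local equation
\beq\label{eta}
\nabla_\mu(a^{-3}u^\mu)=0 .
\eeq
Let a dot denote the derivative with respect to the proper time $t$ along the flow lines of $u$. Then
\beq\label{Ldot}
\frac{\dot a}{a}=\frac{\theta}{3},\qquad \dot\eta=\frac1a,\qquad \dot L=h-1 .
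\eeq
Thus $a$ is a local scale factor and $\eta$ is a local conformal time. We take $L$ as the infrared cut-off. Its definition makes no reference to the future. It equals the integral in Eq.~\eqref{HDE} only if the flow line ends exactly when $\eta$ reaches zero, and this has to be proved.

\subsection{Field equations}

Because Eq.~\eqref{eta} already determines $L$ and $u$, the four conservation laws of dark energy require four more variables. We use a density $\sigma$ and a momentum density $q_\mu$ with $q\cdot u=0$:
\begin{gather}
G_{\mu\nu}=T^{M}_{\mu\nu}+(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu}+u_\mu q_\nu+q_\mu u_\nu,\label{Einstein}\\
\rho=\rho_\Lambda+\sigma,\qquad p=-\tfrac13\,[1+2\chi(h)]\,\rho_\Lambda+c_s^2\sigma,\qquad \rho_\Lambda=\frac{3d^2}{L^2}.\label{eos}
\end{gather}
We consider two choices:
\begin{itemize}
\item {\it Model I:} $c_s^2=1$, and $\chi$ is any smooth function on $\mathbb R$ with $\chi(h)=1/h$ for $h\ge d/2$.
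\item {\it Model II:} $c_s^2=1/3$ and $\chi=0$.
\end{itemize}
The matter consists of finitely many separately conserved perfect fluids. They have densities $\rho_n>0$, independent four-velocities $V_n$, and pressures $w_n\rho_n$ with constants $0\le w_n\le1/3$. Dust and radiation are both included.

Let $A=\nabla_uu$ be the acceleration. Let $K$ be the extrinsic curvature of the surfaces $\eta={\rm const}$, with trace $\theta$, and $D$ their covariant derivative. In an orthonormal spatial frame that is Fermi transported along $u$, the Bianchi identity gives
\begin{gather}
\dot\sigma+(1+c_s^2)\theta\sigma+D_iq_i+2A_iq_i=-\frac{2\rho_\Lambda}{L}\,[1-h\chi(h)],\label{energy}\\
\dot q_i+\theta q_i+K_{ij}q_j+D_ip+(\rho+p)A_i=0.\label{momentum}
\end{gather}
Neither equation requires a division by $\rho+p$. This is why $w=p/\rho=-1$ will be a regular point.

\subsection{Action}

Model II has the generally covariant action
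\beq\label{action}
S=\int\dd^4x\sqrt{-g}\left[\frac R2+(\nabla\eta\cdot\nabla\eta)\left(\frac{3d^2}{\eta^2}+\nabla\eta\cdot\nabla\lambda\right)\right]+S_M .
\eeq
The use of a multiplier to fix the cut-off comes from Refs.~\cite{LiMiao,Lin}. Varying $\lambda$ gives Eq.~\eqref{eta}. Varying the metric gives Eq.~\eqref{Einstein} with
\beq\label{dictionary}
\rho=3a^{-3}\dot\lambda-\rho_\Lambda,\qquad p=a^{-3}\dot\lambda-\rho_\Lambda,\qquad q_i=-a^{-3}D_i\lambda ,
\eeq
which is Eq.~\eqref{eos} for Model II.

Conversely, a solution of Model II is a stationary point of $S$ if $a^3q_i$ is a gradient on the initial surface. To see this, put $\omega_\mu=-\frac13a^3(\rho+\rho_\Lambda)u_\mu-a^3q_\mu$ and replace $\partial_\mu\lambda$ by $\omega_\mu$ in the second term of $S$. The stress tensor of that term is then the dark energy tensor in Eq.~\eqref{Einstein}, which is conserved. Invariance of the term under diffeomorphisms, together with Eq.~\eqref{eta}, therefore gives
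\beq
\frac{1}{\sqrt{-g}}\frac{\delta S}{\delta\eta}\,\partial_\nu\eta+a^{-3}u^\mu(\partial_\nu\omega_\mu-\partial_\mu\omega_\nu)=0 .
\eeq
Contraction with $u^\nu$ yields $\delta S/\delta\eta=0$. The remainder implies that $\dd\omega$ is Lie transported along $u$ and vanishes initially. Hence $\omega$ is closed. It is exact on the initial surface, so $\omega=\dd\lambda$. All results below for Model II thus apply to the action \eqref{action}.

\subsection{FLRW cosmology}

From now on we use the time $\tau=-\ln(-\eta)$, for which $\dd t=L\,\dd\tau$ and $L=ae^{-\tau}$. A constant rescaling of $\eta$ leaves the field equations unchanged, so we start at $\tau=0$. A hat means that a quantity has been made dimensionless with $L$; for example, $\hat K=LK$ and $\hat\sigma=L^2\sigma$.

In a flat FLRW universe, $q=0$ and $h=HL$. The Friedmann equation is
\beq\label{Friedmann}
3h^2=3d^2+\hat\sigma+\sum_n\hat\rho_n .
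\eeq
We assume $h>0$ initially. As long as the universe expands, $\hat\rho_n=a^2\rho_ne^{-2\tau}=O(e^{-2\tau})$.

In Model I, Eq.~\eqref{energy} gives $\sigma\propto a^{-6}$ wherever $h>d/2$. We take $\sigma=0$ initially. Equation~\eqref{Friedmann} then keeps $h\ge d$, so that $\sigma=0$ at all times and
\beq
3H^2=\frac{3d^2}{L^2}+\rho_M,\qquad w=-\frac13\left(1+\frac{2\sqrt{\Omega_\Lambda}}{d}\right).
\eeq
These are the equations of the original model, with no additional term. Conversely, each expanding solution of Eq.~\eqref{HDE} with $\rho_M\geq0$ solves Model I, with $\eta=-R_h/a$ and $\sigma=0$.

In Model II, Eq.~\eqref{energy} becomes $\dd(2a^4\sigma)/\dd t=-12d^2a/|\eta|^3$. This and Eq.~\eqref{Friedmann} are the equations of Refs.~\cite{LiMiao,Lin}, whose constant $c$ is our $3d^2$. They imply
\beq
\pt h=d^2-h-h^2+\tfrac16\sum_n(1-3w_n)\hat\rho_n ,
\eeq
so $h$ stays positive and bounded.

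In both models, the solution therefore exists for all $\tau\ge0$, and $(h,\hat\sigma)$ converges exponentially to
\beq\label{fixed}
\text{I:}\quad h_*=d,\quad\hat\sigma_*=0;\qquad\qquad \text{II:}\quad h_*=\tfrac12\big(\sqrt{1+4d^2}-1\big),\quad\hat\sigma_*=-3h_* .
\eeq
We call these solutions {\it backgrounds}. They may start at any time in the radiation or matter era. Their future is of phantom type when $h_*<1$.

\section{Causality of the model without symmetry}

\subsection{Initial data}

In spatial coordinates that are constant along the flow lines, the metric and Eq.~\eqref{eta} take the form
\beq\label{gauge}
\dd s^2=-L^2\dd\tau^2+\gamma,\qquad \pt\gamma=2LK,\qquad \pt\ln L=h-1 ,
\eeq
where $\gamma$ is the spatial metric. The last equation is a slicing condition of the Bona--Mass\'o type~\cite{BM}, although here the slicing is physical. We take space to be a torus; a periodic universe is its covering space. Section V shows that this is no real restriction.

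The data at $\tau=0$ are $\gamma$, $K$, $\ln L$, the $\ln\rho_n$, and the spatial parts $v_n$ of the $V_n$. They can be chosen freely, because the Gauss and Codazzi equations merely determine $\sigma$ and $q$:
\beq\label{constraints}
\rho_\Lambda+\sigma+T^M_{00}=\tfrac12\big({}^{(3)}\!R+\theta^2-K_{ij}K_{ij}\big),\qquad q_i-T^M_{0i}=D_i\theta-D_jK_{ij}.
\eeq

\medskip\noindent{\bf Theorem 1.} {\it In either model, any smooth data determine a unique smooth solution of the form \eqref{gauge} on some interval $0\le\tau<T$, which depends continuously on the data. The solution at a point depends only on the data in an arbitrarily small neighborhood of the causal past of that point. No condition on the sign of $\rho+p$ or of $\theta$ is needed.}\medskip

To prove this, we first derive a symmetric hyperbolic system from the field equations, and then show that its solutions satisfy them.

\subsection{Symmetric hyperbolic form}

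For an orthonormal frame $e_0,e_i$ that is Fermi transported along $e_0$, the connection coefficients are
\beq
A_j=g(\nabla_0e_0,e_j),\qquad K_{ij}=g(\nabla_ie_0,e_j),\qquad N_{ij}=\tfrac12\epsilon_{jkl}\,g(\nabla_ie_k,e_l).
\eeq
We write $\simeq$ for equality up to terms that contain no derivatives of the unknowns. Products of connection coefficients are such terms, and by Eq.~\eqref{Einstein} so is the Ricci tensor. We call a system {\it causal} if its principal symbol is symmetric and is positive definite on all covectors $\xi$ with $\xi(e_0)>[\sum_i\xi(e_i)^2]^{1/2}$. Our system has four kinds of blocks.

{\it Gravity.} The Weyl tensor obeys
\beq
C_{0i0j}=-\tfrac14\epsilon_{ikl}\epsilon_{jk'l'}C_{klk'l'},\qquad \epsilon_{jkl}C_{0ikl}=\epsilon_{ikl}C_{kl0j}.
\eeq
The Riemann tensor obeys the same identities up to Ricci terms. Expressing it through the connection gives the known Maxwell-like equations~\cite{ERW,BB}
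\beq\label{KN}
e_0K_{ij}-e_iA_j+\epsilon_{ikl}e_kN_{lj}\simeq0,\qquad e_0N_{ij}-\epsilon_{ikl}e_kK_{lj}\simeq0 .
\eeq
These hold for any timelike unit vector field $e_0$. We now take $e_0=u$. Then $A_i=e_i\ln L$ and $[e_0,e_i]=A_ie_0-K_{ij}e_j$, so Eq.~\eqref{Ldot} gives
\beq\label{Adot}
e_0A_i=\tfrac13e_i\theta+\tfrac13\theta A_i-K_{ij}A_j .
\eeq
With the Codazzi equation, this becomes
\beq\label{A}
3e_0A_j-e_iK_{ij}\simeq0 .
\eeq
We treat all nine $K_{ij}$ as unknowns. Equations~\eqref{KN} and \eqref{A} are then symmetric. For a wave along $e_1$, they couple $K_{1j}$ to $A_j$ with speed $1/\sqrt3$ and $K_{2j},K_{3j}$ to $N_{3j},N_{2j}$ with speed $1$, while $N_{1j}$ has speed $0$. The block is causal.

{\it Dark energy.} In Model I, $D_ip$ contains $e_i\theta$. To keep this block separate from the first, we evolve $\theta$ and $B_i=-A_i$ as additional unknowns, and we always compute $h$ from this $\theta$. Put $\phi=(\theta,\sigma)^T$ and $\psi_i=(B_i,q_i)^T$. The Raychaudhuri equation and Eqs.~\eqref{energy}, \eqref{momentum} and \eqref{Adot} give
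\beq\label{DEblock}
e_0\phi+e_i\psi_i\simeq0,\qquad e_0\psi_i+\mathsf Q\,e_i\phi\simeq0,\qquad
\mathsf Q=\begin{pmatrix}1/3&0\\ \beta&c_s^2\end{pmatrix},\qquad\beta=\frac{\partial p}{\partial\theta}.
\eeq
Since $c_s^2=1$ in Model I and $\beta=0$ in Model II, we have in both cases
\beq
\mathsf P\mathsf Q=\mathsf D\mathsf P,\qquad \mathsf P=\begin{pmatrix}1&0\\ 3\beta/2&1\end{pmatrix},\qquad \mathsf D={\rm diag}(1/3,c_s^2).
\eeq
We multiply the first equation of \eqref{DEblock} by $\mathsf P^T\mathsf D\mathsf P$ and the second by $\mathsf P^T\mathsf P$. Both matrices are positive, and both spatial derivatives acquire the coefficient $\mathsf P^T\mathsf D\mathsf P$. The block is thus symmetric, with speeds $0$, $1/\sqrt3$ and $c_s$, and it is causal for every $\beta$.

{\it Fluids with $w_n>0$.} Write $V=(1+|v|^2)^{1/2}e_0+v_ie_i$. The vectors $J_i=\partial V/\partial v_i$ span the space orthogonal to $V$, and the Euler equations are
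\beq\label{Euler}
\frac{w_n}{1+w_n}V(\ln\rho_n)+w_nJ_i(v_i)\simeq0,\qquad (1+w_n)\,g(J_i,J_k)\,V(v_k)+w_nJ_i(\ln\rho_n)\simeq0 .
\eeq
This block is symmetric, and it is causal because $w_n<1$.

{\it Dust.} For $w_n=0$, Eq.~\eqref{Euler} degenerates. Frames comoving with the matter avoid this difficulty~\cite{Friedrich98}, but our frame is already tied to $u$. We therefore give each dust a second orthonormal frame, $f_0=V$ and $f_i=f_i^\mu e_\mu$, which is parallel along the geodesics of $V$. Its connection coefficients $K'_{ij}$ and $N'_{ij}$ are further unknowns. They obey Eq.~\eqref{KN} with $f$ in place of $e$ and with zero acceleration. The other dust equations are
\beq
V(v_i)\simeq0,\qquad V(f^\mu_i)\simeq0,\qquad V(\ln\rho_n)=-K'_{ii}.
\eeq
These are transport equations along a timelike vector, so this block is causal as well.

Finally, we pass to hatted variables and to the vectors $Le_0=\pt$ and $E_i=Le_i=E_i^m\partial_m$. The derivatives $\pt\ln L=h-1$ and $E_i\ln L=\hat A_i$ are algebraic in the unknowns, so the principal parts keep their form. The equations contain no fixed length, so $L$ drops out. The frame obeys
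\beq\label{Edot}
\pt E_i=-E_i-\Sigma_{ij}E_j,\qquad \Sigma_{ij}\equiv\hat K_{ij}-h\delta_{ij}.
\eeq
We also write $\hat\rho_n=y_ne^{\zeta_n}$, where $y_n>0$ is constant in space and
\beq\label{ydot}
\pt y_n=-[2+(1+3w_n)h_*]\,y_n .
\eeq
Let $U$ consist of $E$, $\hat K$, $\hat N$, $\hat A$, $\hat\theta$, $\hat B$, $\hat\sigma$, $\hat q$, all $y_n,\zeta_n,v_n$, and the dust variables $f_i^\mu,\hat K',\hat N'$. We have obtained an autonomous causal system
\beq\label{system}
\mathsf M^0(U)\,\pt U+\mathsf M^i(U)\,E_i^m\partial_mU=\mathsf G(U).
\eeq
Its coefficients are smooth also at $E=0$ and $y_n=0$. They are analytic if $\chi$ is analytic.

\subsection{Resolution of the causality problem}

We use two published results on quasilinear symmetric hyperbolic systems on a torus.
\begin{enumerate}
\item Smooth data have a unique smooth solution. It continues as long as it stays bounded in $C^1$ and takes values in a compact set on which $\mathsf M^0>0$. On a compact interval of existence, nearby data and coefficients also have solutions, which vary continuously in $H^s$ for each $s\ge3$. Uniqueness also holds locally, in any lens-shaped region swept out by surfaces on whose conormals the symbol is positive~\cite{Kato,Taylor}.
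\item If the coefficients and the data are analytic, the solution is analytic for as long as it is smooth~\cite{AM}.
\end{enumerate}

From the data we construct $U$ at $\tau=0$. We obtain $e_i$ by the Gram--Schmidt process, $f_i$ by a boost, and $\sigma,q$ from Eq.~\eqref{constraints}. Let $U$ be the resulting solution of Eq.~\eqref{system} on a compact interval $[0,T]$. Integrating $\pt\ln L=h-1$ gives $L$, and $E$ stays invertible by Eq.~\eqref{Edot}. Thus $U$ defines a metric and all other fields. We must show that these satisfy the field equations, and that each component of $U$ keeps its geometric meaning. These assertions are a finite list of differential identities in $U$ and $L$.

Suppose first that $\chi$ and the data are analytic. We regard Eq.~\eqref{constraints} as the definition of $\sigma$ and $q$ at all times. The spatial components of Eq.~\eqref{Einstein} contain $\pt K$ only through $\pt K-\gamma\,{\rm tr}\,\pt K$, so they can be solved for $\pt K$. We add Eq.~\eqref{gauge} and the Euler equations, and we include $\partial_m\gamma$ and $\partial_mL$ among the unknowns. This is a first-order system to which the Cauchy--Kovalevskaya theorem applies. Its local solution satisfies all the field equations, and hence Eq.~\eqref{system}. By uniqueness, it coincides with $U$. The identities therefore hold for small $\tau$, and by analyticity on all of $[0,T]$.

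In the smooth case, we approximate the data by their Fourier partial sums, and $\chi$ by polynomials, with all derivatives converging on compact sets. The approximate data are admissible because there are no constraints to solve. By the first result, the approximate solutions eventually exist on $[0,T]$ and converge to $U$ with all derivatives. The identities pass to the limit.

Every solution of the field equations solves Eq.~\eqref{system}. Uniqueness and continuous dependence therefore follow from the first result. So does the statement on the causal past, since the symbol is positive on the future conormal of every spacelike surface. This proves Theorem~1.

\section{Stability of the accelerating expansion}

We now ask whether a horizon actually forms, and whether $L$ is its radius. As usual in the phantom case, the upper limit $\infty$ in the horizon integral means the future end of the flow line.

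\medskip\noindent{\bf Theorem 2.} {\it Fix either model, $d>0$, a background, and $0<\kappa<1$. There is an integer $s$ such that, for each $\delta>0$, all smooth data sufficiently close in $H^{s+2}$ to those of the background have the following properties.

(a) The solution exists for all $\tau\ge0$. Uniformly in space, $a\to\infty$, $h\to h_*$ and $w\to-1/3-2/(3h_*)$, and $\ddot a>0$ at late times. Moreover,
\beq\label{small}
\|\Sigma\|_{C^2}+\|\hat A\|_{C^2}\le\delta e^{-\kappa\tau},\qquad\text{and in Model I}\qquad \|\hat\sigma\|_{C^2}\le\delta e^{-\kappa\tau}.
\eeq

(b) If $h_*\ge1$, all causal geodesics are future complete. If $h_*<1$, every future-inextendible causal curve has finite proper length, and the scalar curvature diverges along it.

(c) At every point, with the integral taken along the flow line,}
\beq\label{horizonintegral}
L=a\int_t^\infty\frac{\dd t'}{a(t')} .
\eeq

\subsection{Equations near the final state}

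On the background, we choose coordinates with $E_i=e^{-\tau}\partial_i$. The derivative $\pt\zeta_n=-(1+3w_n)(h-h_*)$ is integrable, so we can choose the constants $y_n(0)$ such that $\zeta_n\to0$. The background then converges to a constant state $U_*$ with $E=0$ and $y_n=0$. As the limit of a solution of an autonomous ordinary differential equation, this state satisfies $\mathsf G(U_*)=0$.

Put $W=U-U_*$. We single out three groups of variables:
\begin{itemize}
\item $Y=(E,\,y_n,\,\hat A,\,\hat N,\,\Sigma,\,\hat q,\,h-h_*,\,\hat\sigma-\hat\sigma_*)$;
\item $v$, the velocities of the fluids with $w_n<1/3$;
\item $Z$, which consists of the $\zeta_n$, the velocities of the fluids with $w_n=1/3$, and the $f_i^\mu-\delta^\mu_i$.
\end{itemize}
Let $\mathcal R$ denote any sum of terms of the form $E_i^m\partial_mW$ times a smooth function of $U$. Similarly, $O(WY)$ denotes a sum of smooth functions times a component of $W$ times a component of $Y$, and likewise for the other $O$ symbols in this subsection. We write $\doteq$ for equality up to $O(WY)+\mathcal R$.

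By Section III, we may use any form of the field equations. Equation~\eqref{Adot}, the trace-free spatial Einstein equation, Eq.~\eqref{momentum}, the Raychaudhuri equation and Eq.~\eqref{energy} give, in this order,
\begin{align}
\pt\hat A_i&\doteq-\hat A_i,\nonumber\\
\pt\Sigma_{ij}&\doteq-(1+2h_*)\Sigma_{ij},\nonumber\\
\pt\hat q_i&\doteq-2(1+h_*)\hat q_i-(\hat\rho-\hat p)\hat A_i,\label{ODE}\\
\pt h&\doteq-h+d^2\chi(h)-\tfrac16(1+3c_s^2)\hat\sigma-\tfrac16\sum_n(1+3w_n)y_n,\nonumber\\
\pt\hat\sigma&\doteq-[2+(1+3c_s^2)h]\,\hat\sigma-6d^2[1-h\chi(h)].\nonumber
\end{align}
The second line comes from $e_0K_{ij}+\theta K_{ij}=R_{ij}-{}^{(3)}\!R_{ij}+D_iA_j+A_iA_j$. For $\hat N$, write $[E_i,E_j]=c_{ijk}E_k$. Equation~\eqref{Edot} gives $\pt c_{ijk}\doteq-c_{ijk}$. By the Koszul formula, $\hat N$ is a constant linear combination of the $c_{ijk}$ and $\hat A_i$, so $\pt\hat N\doteq-\hat N$.

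At the point \eqref{fixed}, the Jacobian of the last two lines of Eq.~\eqref{ODE} with respect to $(h,\hat\sigma)$ is
\beq
\text{I:}\quad\begin{pmatrix}-2&-2/3\\0&-2-4d\end{pmatrix},\qquad\qquad
\text{II:}\quad\begin{pmatrix}-1&-1/3\\6h_*&-2-2h_*\end{pmatrix}.
\eeq
The eigenvalues are $-2$ and $-2-4d$ in Model I, and $-2$ and $-1-2h_*$ in Model II. Including Eqs.~\eqref{Edot} and \eqref{ydot}, we find
\beq\label{Y}
\pt Y=\mathsf J\,Y+O(WY)+\mathcal R,
\eeq
where $\mathsf J$ is a constant block-triangular matrix. All its eigenvalues are at most $-1$, for every $d>0$.

For the fluids, we set $Y=0$ and drop the spatial derivatives. With $V^0=(1+|v_n|^2)^{1/2}$, the Euler equations reduce to
\beq
\pt\ln\rho_n+(1+w_n)(\pt\ln V^0+3h_*)=0,\qquad (1+w_n)(\pt v_n+h_*v_n)+w_nv_n\,\pt\ln\rho_n=0 .
\eeq
For $w_n=1/3$, they give $\pt v_n=\pt\zeta_n=0$ for every $v_n$. For $w_n<1/3$, they give $\pt v_n=-(1-3w_n)h_*v_n$ and $\pt\zeta_n=0$ to first order in $v_n$. The $f_i^\mu$ are constant when $Y$ and $v$ vanish. Restoring the omitted terms, we obtain
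\beq\label{vZ}
\pt v_n=-(1-3w_n)h_*v_n+O(Wv)+O(Y)+\mathcal R\quad(w_n<\tfrac13),\qquad \pt Z=O(v)+O(Y)+\mathcal R .
\eeq

The other components of $W$ need no separate equation. Those from $\hat K$, $\hat\theta$ and $\hat B$ are linear in $Y$. For $\hat K'$ and $\hat N'$, we transform the connection from $e$ to $f$ and eliminate $\pt v$ and $\pt f_i^\mu$ by their transport equations. Their deviations from $U_*$ are then $O(Y)+O(v)+O(Z)+\mathcal R$.

\subsection{Decay of the perturbations}

We claim the following. For each $\kappa'<1$, there are $s$, $C$ and $\varepsilon_0$ such that a solution of the field equations with $\|W(0)\|_{H^s}\le\varepsilon\le\varepsilon_0$ exists for all $\tau\ge0$ and obeys
\beq\label{decay}
\|W\|_{C^1}\le C\varepsilon,\qquad \|Y\|_{C^2}\le C\varepsilon e^{-\kappa'\tau}.
\eeq
The proof lets a high Sobolev norm grow at a rate independent of its order, and controls low norms by interpolation. This device is used in Ref.~\cite{FRS} for the big bang.

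Assume that $\|W\|_{C^1}\le\varepsilon^{1/2}$ on $[0,T)$. Define
\beq
\mathcal N_s^2=\sum_{|I|\le s}\int\partial^IW\cdot\mathsf M^0\,\partial^IW\,\dd^3x .
\eeq
We solve Eq.~\eqref{system} for $\pt W$, apply $\partial^I$, multiply by $\mathsf M^0\partial^IW$ and integrate by parts. This gives
\beq
\frac{\dd\mathcal N_s}{\dd\tau}\le\big(C_0+C_s\|W\|_{C^1}\big)\,\mathcal N_s .
\eeq
The constant $C_0$ comes from the linearization of $(\mathsf M^0)^{-1}\mathsf G$ at $U_*$. That is a constant matrix, so $C_0$ does not depend on $s$. The remaining terms are derivatives of the coefficient matrices, commutators with $\partial^I$, and the nonlinear part of the source. By the Moser inequalities~\cite{Taylor}, each carries a factor $\|W\|_{C^1}$.

Choose $s>4$ so large that $b\equiv4(C_0+1)/s<1/4$, and then take $\varepsilon_0$ small. We get $\|W\|_{H^s}\le C\varepsilon e^{(C_0+1)\tau}$. Sobolev embedding and interpolation give
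\beq\label{interp}
\|W\|_{C^2}\le C\|W\|_{H^4}\le C\|W\|_{L^2}^{1-4/s}\|W\|_{H^s}^{4/s}\le C\varepsilon^{1/2}e^{b\tau}.
\eeq
Equation~\eqref{Edot} contains no spatial derivatives, so $\|E\|_{C^1}\le C\varepsilon e^{-(1-b)\tau}$ for small $\varepsilon_0$. Therefore
\beq
\|\mathcal R\|_{C^1}\le C\|E\|_{C^1}\|W\|_{C^2}\le C\varepsilon e^{-(1-2b)\tau}.
\eeq
We now read Eqs.~\eqref{Y} and \eqref{vZ} as ordinary differential equations in the Banach algebra $C^1$. We have $\|e^{\tau\mathsf J}\|\le Ce^{-(1-b)\tau}$, and the terms $O(WY)$ and $O(Wv)$ change the decay rates by at most $C\varepsilon^{1/2}$. Duhamel's formula and Gr\"onwall's inequality give, successively,
\beq
\|Y\|_{C^1}\le C\varepsilon e^{-(1-2b)\tau},\qquad \|v\|_{C^1}\le C\varepsilon e^{-b'\tau},\qquad \|Z\|_{C^1}\le C\varepsilon
\eeq
for some $b'>0$, with constants independent of $T$.

Hence $\|W\|_{C^1}\le C\varepsilon<\varepsilon^{1/2}/2$, which improves our assumption. By continuity and the continuation criterion, the solution and these bounds extend to all $\tau$. Applying the interpolation \eqref{interp} to $Y$ gives decay in $C^2$ at the rate $(1-2b)(1-4/s)-b$. This exceeds $\kappa'$ for large $s$, which proves Eq.~\eqref{decay}.

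\subsection{Resolution of the circular logic problem}

Take $\kappa<\kappa'<1$, and choose $T$ such that the background is within $\varepsilon_0/2$ of $U_*$ in $H^s$ at $\tau=T$. Data close in $H^{s+2}$ give values of $U$ close in $H^s$. By continuous dependence, the perturbed solution exists up to $T$ and is then within $\varepsilon_0$ of $U_*$. The system is autonomous, so Eq.~\eqref{decay} applies from $T$ onward.

The quantities in Eq.~\eqref{small} are thus bounded by $Ce^{-\kappa'\tau}$, uniformly in the data. This gives Eq.~\eqref{small} after a fixed time that depends on $\delta$. Before that time, it follows from continuous dependence, because these quantities vanish on the background. In the same way, $h>0$ throughout.

Since $h-h_*$ is integrable, $L$ and $a$ are bounded above and below by positive multiples of $e^{(h_*-1)\tau}$ and $e^{h_*\tau}$, respectively. In both models, $\hat\rho\to3h_*^2$ and $\hat p\to-h_*^2-2h_*$, which gives the limit of $w$. We also have $\dot a=he^\tau$ and $\pt h\to0$, so $\ddot a>0$ at late times. This proves (a).

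The slices are compact, so $\tau\to\infty$ along every future-inextendible causal curve. For a geodesic with tangent $\mathcal E(e_0+n_ie_i)$, where $|n|\le1$, we have
\beq
\frac{\dd\ln\mathcal E}{\dd\tau}=-\hat K_{ij}n_in_j-\hat A_in_i\le|\Sigma|+|\hat A| .
\eeq
Hence $\mathcal E$ is bounded above, and the affine length $\int L\,\dd\tau/\mathcal E$ diverges when $h_*\ge1$. When $h_*<1$, the proper length of any causal curve is at most $\int\sup L\,\dd\tau<\infty$. The trace of Eq.~\eqref{Einstein} gives $L^2R\to6h_*(h_*+1)$, so $R\to\infty$ in this case. This proves (b).

By (b), the flow lines cannot be continued beyond $\tau=\infty$. Along each of them,
\beq
\int_t^\infty\frac{\dd t'}{a}=\int_\tau^\infty e^{-\tau'}\dd\tau'=\frac La .
\eeq
This proves (c) and completes the proof of Theorem~2.

The two theorems settle the question, raised in Refs.~\cite{KLL,LKL}, of whether someone who alters the future horizon thereby alters the present. Change the data outside the causal past of a point $P$, staying within the neighborhood of Theorem~2. The change may later reach the flow line through $P$ and modify $a(t')$. Nevertheless, $a$ and $L$ at $P$ are unchanged by Theorem~1, and Eq.~\eqref{horizonintegral} holds for both solutions. The later expansion therefore adjusts so that the horizon integral at $P$ keeps exactly its former value.

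\section{Entanglement and dark energy}

Without symmetry, the integral \eqref{horizonintegral} along one flow line need not be the radius of the true event horizon. The entanglement entropy depends on the area of the true horizon, so we must determine that surface.

We work on the covering space. Let $\Gamma$ be the flow line through $P$ and $I^-(\Gamma)$ its chronological past. The event horizon of $\Gamma$ is the boundary of $I^-(\Gamma)$. Let $\mathcal D$ be the part of $I^-(\Gamma)$ in the slice through $P$. We denote its volume by $\mathcal V$ and the area of its boundary by $4\pi R_h^2$. We adopt the physical assumptions of Refs.~\cite{LLK,LKL}, namely the area law~\cite{Srednicki}, the horizon temperature, and the entanglement energy:
\beq\label{ent}
S_{ent}=\frac{\alpha R_h^2}{l_P^2},\qquad T_{ent}=\frac1{2\pi R_h},\qquad E_{ent}=T_{ent}S_{ent}=4\alpha R_h .
\eeq

\medskip\noindent{\bf Theorem 3.} {\it In the setting of Theorem 2, for data sufficiently close to the background, $\partial\mathcal D$ is an embedded $C^1$ sphere for every point $P$, and
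\beq\label{radius}
\left|\frac{R_h}{L}-1\right|+\left|\frac{3\mathcal V}{4\pi L^3}-1\right|\le\delta\,|\eta|^\kappa .
\eeq
In Model I with $d=\sqrt{\alpha/\pi}$, the dark energy density satisfies
\beq\label{main}
\left|\frac{\rho}{E_{ent}/\mathcal V}-1\right|\le\delta\,|\eta|^\kappa .
\eeq
Here $L$, $\rho$ and $|\eta|=e^{-\tau}\le1$ are evaluated at $P$.}

\subsection{Geometry of the future event horizon}

We apply Theorem~2 with a small $\delta'$ in place of $\delta$. The metric is $a^2(-\dd\eta^2+k)$, where the vectors $F_i=e^\tau E_i$ are orthonormal for $k$. They obey $\pt F_i=-\Sigma_{ij}F_j$, and we may assume $\|F_i-\partial_i\|_{C^2}\le\delta'$ initially. By Eq.~\eqref{small}, they converge to limits $F_i^\infty$, with
\beq\label{F}
\|F_i-\partial_i\|_{C^2}\le C\delta',\qquad \|F_i-F_i^\infty\|_{C^2}\le C\delta'|\eta|^\kappa .
\eeq
Put $\delta_P=\delta'|\eta_P|^\kappa$, and introduce coordinates $(\ell,z)$ by
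\beq
\eta=\ell\,\eta_P,\qquad x=x_P+|\eta_P|\,z^iF_i^\infty(x_P).
\eeq
The slice through $P$ is $\ell=1$, the future end is $\ell=0$, and $\Gamma$ is $z=0$. The metric becomes $a^2\eta_P^2(-\dd\ell^2+\tilde k)$. Each $z$-derivative brings a factor $|\eta_P|$, so Eq.~\eqref{F} shows that $\tilde k$ differs from the Euclidean metric by $O(\delta_P)$ in $C^2(|z|\le2)$. This holds uniformly for $0\le\ell\le1$, and $\tilde k$ is continuous in $\ell$ in this norm. On the slice $\ell=1$, we have $|\partial_z\ln a|\le C|\hat A|$, so that
\beq\label{conformal}
a^2\eta_P^2=L_P^2\,[1+O(\delta_P)]\qquad(\ell=1,\ |z|\le2).
\eeq
All constants are independent of $P$.

Light rays do not depend on the conformal factor. They are the trajectories of the Hamiltonian $(\tilde k^{ij}\xi_i\xi_j)^{1/2}$ with time $\ell$. Along them, $|\dd\ln|\xi|/\dd\ell|\le C\delta_P$. A ray with $z\to0$ as $\ell\to0$ therefore has a nonzero limiting momentum, which we normalize to a unit vector $\mathbf n$, and $\mathbf n$ determines the ray. Near $|\xi|=1$, the Hamiltonian vector field is $O(\delta_P)$-close in $C^1$ to the flat one. Hence the map $\mathbf n\mapsto z(1)$ is $O(\delta_P)$-close in $C^1$ to the inclusion of the unit sphere. Its image $\mathcal S$ is an embedded sphere around $z=0$.

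It remains to identify $\mathcal S$ with $\partial\mathcal D$. For $\ell\le1$, the bound on $\tilde k$ confines $I^-(\Gamma)$ to $|z|\le3\ell/2$. Each point of the horizon lies on a null geodesic that stays in the horizon and is either future inextendible or ends on $\Gamma$ (Theorem 8.1.6 of Ref.~\cite{Wald}, with time reversed). The second case is impossible, because $\Gamma$ lies in the open set $I^-(\Gamma)$. The geodesic thus has $z\to0$, which shows $\partial\mathcal D\subset\mathcal S$.

The inside and the outside of $\mathcal S$ are connected and do not meet $\partial\mathcal D$. The set $\mathcal D$ is open and bounded and contains $z=0$. It is therefore exactly the inside of $\mathcal S$. With Eq.~\eqref{conformal}, we obtain
\beq\label{areavolume}
R_h=L_P\,[1+O(\delta_P)],\qquad \mathcal V=\tfrac{4\pi}{3}L_P^3\,[1+O(\delta_P)] .
\eeq

\subsection{Entanglement energy}

Equations~\eqref{ent} and \eqref{areavolume} give
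\beq
\frac{E_{ent}}{\mathcal V}=\frac{3\alpha}{\pi L_P^2}\,[1+O(\delta_P)] .
\eeq
In Model I, $\rho=(3d^2+\hat\sigma)/L_P^2$, and $|\hat\sigma|\le\delta_P$ by Eq.~\eqref{small}. Choosing $\delta'$ small compared with $\delta$ proves Theorem~3. More generally, the ratio of the two densities tends to $\pi d^2/\alpha$. Thus $d=\sqrt{\alpha/\pi}$ is the only consistent value, and the inhomogeneities do not shift it.

Finally, no assumption about distant regions is needed. In our coordinates, the initial horizon of the background is $|x|=1$. Suppose that the data are close to the background only on a ball $|x|<r_0$, for some $r_0>1$, and are arbitrary elsewhere. We multiply their difference from the background by a function that is supported in this ball and equals one on $|x|\le r_1$, where $1<r_1<r_0$. Since there are no constraints to solve, this gives admissible small data on a large torus. For small enough data, the past of the central flow line meets $\tau=0$ inside $|x|<r_1$, by the estimate on $\mathcal S$. By local uniqueness, this whole past is determined by the original data. Hence Eqs.~\eqref{horizonintegral}, \eqref{radius} and \eqref{main} hold along the central flow line, whatever lies outside the ball. Localization of this kind follows Ringstr\"om~\cite{Ringstrom}.

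\section{Conclusions}

We have shown that holographic dark energy with the event horizon as its cut-off does not depend on exact homogeneity for its consistency. It follows from local covariant equations with a causal initial value problem. For all small perturbations of the flat expanding solutions, the acceleration and the horizon are consequences of the initial data, and the cut-off equals the horizon integral. In the original model, the dark energy density is the entanglement energy density of the actual horizon, up to an error that is small at all times and tends to zero. These results hold for every $d>0$. They include the estimate $d\simeq0.67$ of Ref.~\cite{LKL}, for which the Universe crosses the phantom divide and ends in a big rip with $w\to-1.33$. The action \eqref{action} gives the Li--Miao model the same causal and stable evolution, including its phantom range.

The results have definite limits. The area law and the temperature in Eq.~\eqref{ent} are inputs, and we have not recalculated $\alpha$. Model I is defined by field equations, and we claim neither an action for it nor that it is the only covariant extension of Eq.~\eqref{HDE}. The action \eqref{action} is linear in $\nabla\lambda$, so unlike that of Ref.~\cite{Lin} it has an indefinite kinetic matrix. For scalar theories of this type, a ghost or a gradient instability is expected whenever the null energy condition is violated on an isotropic background~\cite{DGNR}. Our stability theorem is classical and does not address quantum decay of the vacuum. Finally, Theorems~2 and 3 concern small perturbations and do not cover collapsed structures. The equations now make the growth of structure in the original holographic model a well-defined problem, and its comparison with observations is left for future work.

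\end{document}
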